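\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\add}{\mathsf{add}\,}
\newcommand{\md}{\mathsf{mod}\,}
\newcommand{\proj}{\mathsf{proj}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gl}{\operatorname{gldim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}
\title[Quasi-hereditary algebras and triangular families]{Quasi-hereditary algebras and triangular families of modules}
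\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16E30, 68Q17}

\begin{abstract}
We prove that an artin algebra is quasi-hereditary if and only if it has two families of modules with unitriangular composition multiplicities between which $\Ext$ vanishes in all degrees at least two. It is right-strongly quasi-hereditary if and only if it has one such family of projective dimension at most one. This sharpens Tsukamoto's characterization by rejective chains, and removes the tilting hypothesis from recent criteria for quasi-hereditary and standardly stratified algebras. It follows that right-strongly heredity chains can be built greedily, in polynomial time. In contrast, we show that deciding quasi-heredity is NP-complete, already in global dimension three.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A \emph{quasi-hereditary algebra} \cite{CPS} is an algebra with a heredity chain of idempotent ideals. In his account of Iyama's finiteness theorem for representation dimension \cite{I}, Ringel \cite{R} singled out the quasi-hereditary algebras whose standard modules have projective dimension at most one. We call them \emph{right-strongly quasi-hereditary}. Building on \cite{I2}, Tsukamoto \cite[Theorem 1.2]{T} proved that the following properties of a chain of idempotent ideals $A\varepsilon_iA$ are equivalent:
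\begin{itemize}
\item it is a right-strongly heredity chain;
\item the categories $\add\varepsilon_iA$ form a total right rejective chain of $\proj A$;
\item it is a heredity chain, and the categories $\add\varepsilon_iA$ form a coreflective chain.
\end{itemize}
As a consequence, algebras of global dimension at most two are right-strongly quasi-hereditary \cite[Theorem 4.1]{T}, which strengthens a theorem of Dlab and Ringel \cite{DR}. See \cite{C} for further uses of rejective chains.

Each of these conditions asks for the projectivity of modules determined by the chain. Another line of work detects quasi-heredity by the vanishing of extension groups. The classical criterion of Dlab and Ringel \cite[Theorem 1]{DR2} uses $\Ext^2_A(\Delta,\nabla)$, where $\Delta$ and $\nabla$ are the standard and costandard modules. Adachi, Chan, Kimura and Tsukamoto \cite{ACKT} showed that an algebra is quasi-hereditary if it has a tilting module whose summands have unitriangular composition multiplicities. Tsukamoto \cite{T2} recently extended this to triangular tilting modules and standardly stratified algebras. In the first criterion the modules are prescribed, and in the other two they must form a tilting module. The purpose of this paper is to remove both restrictions.

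\subsection{Our results}
Let $A$ be an artin algebra and $\leq$ a total order on the index set $I$ of the simple modules $S(i)$. We call a family $M=(M(i))_{i\in I}$ of modules \emph{triangular} if $S(i)$ is the highest composition factor of $M(i)$ for every $i$. It is \emph{unitriangular} if this factor always occurs exactly once. The modules may be decomposable, and nothing is assumed about their tops or socles. Our main theorem is as follows.

\begin{theorem}[Theorem \ref{main}]\label{A}
\begin{itemize}
\item[(1)] $(A,\leq)$ is quasi-hereditary if and only if there are unitriangular families $M$ and $N$ such that $\Ext_A^k(M,N)=0$ for all $k\geq2$.
\item[(2)] $(A,\leq)$ is standardly stratified if and only if there are triangular families $M$ and $N$ such that $\Ext_A^k(M,N)=0$ for all $k\geq2$, and either $N$ is unitriangular or $\pd M<\infty$.
\end{itemize}
In both cases $\pd\Delta\leq\max\{1,\pd M\}$.
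\end{theorem}

There is no condition on $\Ext^1$, and no degree $k\geq2$ can be left out (Example \ref{sharp}). The criteria of \cite{ACKT,T2} correspond to the case where $M=N$ is a tilting module. At the other extreme, the vanishing is automatic if $\pd M\leq1$. Taking the simple modules for $N$, we obtain the following sharpening of \cite[Theorem 1.2]{T}.

\begin{theorem}[Theorem \ref{strong}]\label{B}
Let $A=H_0>H_1>\cdots>H_n=0$ be the maximal chain of idempotent ideals given by $\leq$. The following are equivalent.
\begin{itemize}
\item[(i)] The chain is a right-strongly heredity chain, that is, it gives a total right rejective chain of $\proj A$.
\item[(ii)] There is a unitriangular family of modules of projective dimension at most one.
\item[(iii)] $\gl A<\infty$, and for each $i\geq1$ some module of projective dimension at most one is annihilated by $H_i$ but not by $H_{i-1}$.
\end{itemize}
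\end{theorem}

Corollary \ref{chain} treats chains that are not maximal. The requirement which (ii) places on a simple module can only become easier when more simple modules are put below it. This leads to a criterion in which no order has to be given in advance. For $X\subseteq I$, let $H_X$ be the ideal generated by the primitive idempotents $e_i$ with $i\notin X$, and let $J$ be the radical of $A$.

\begin{theorem}[Theorem \ref{greedy}]\label{C}
Put $X_0=\emptyset$ and
\[
X_{t+1}=X_t\cup\{x\notin X_t\mid e_xJH_{X_t}\text{ is a projective right $A$-module}\}.
\]
Then $A$ is right-strongly quasi-hereditary for some order if and only if $X_h=I$ for some $h$. The least such $h$ is at least $\gl A$ and at most the length of any right-strongly heredity chain.
\end{theorem}

The last statement refines the bound of Iyama and Ringel \cite{I2,R} on the global dimension.

Finally we turn to small global dimension. We extend \cite[Theorem 4.1]{T} in two directions (Theorem \ref{two}). In global dimension three, an algebra need not be quasi-hereditary \cite{UY}. Green and Schroll \cite{GS} solved the recognition problem for monomial algebras and remarked that it is difficult in general. We show that, unless $\mathrm{P}=\mathrm{NP}$, Theorem \ref{C} has no efficient analogue for quasi-hereditary algebras.

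\begin{theorem}[Theorem \ref{np}]\label{D}
Over a finite field or $\mathbb{Q}$, one can decide in polynomial time whether an algebra is right-strongly quasi-hereditary. Deciding whether it is quasi-hereditary is NP-complete, even for quadratic algebras of global dimension at most three.
\end{theorem}

\section{Preliminaries}

\subsection*{Notation}
Throughout, $A$ is a basic artin algebra with radical $J$, and modules are finitely generated right modules. Let $(e_i)_{i\in I}$ be a complete set of primitive orthogonal idempotents, $n=|I|$, $P(i)=e_iA$ and $S(i)=P(i)/P(i)J$. We put $\supp M=\{i\mid [M:S(i)]\neq0\}$, and write $\Omega M$ for the kernel of a projective cover of $M$. Inside $\Ext$ and $\pd$, a family of modules stands for its direct sum.

The idempotent ideals of $A$ are the ideals $H_X=A(\sum_{i\notin X}e_i)A$ with $X\subseteq I$. The category $\md A/H_X$ consists of the modules with support in $X$. It is closed under extensions in $\md A$, so $\Ext^1$ between its objects may be computed over either algebra. We also use that
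\begin{equation}\label{hom}
\Hom_A(KH_X,Y)=0\qquad(K\in\md A,\ Y\in\md A/H_X),
\end{equation}
and that $H_XH_{X'}=H_{X'}=H_{X'}H_X$ for $X\subseteq X'$.

\subsection{Quasi-hereditary and standardly stratified algebras}
Given a total order $\leq$ on $I$, we identify $I$ with $\{1<\cdots<n\}$ and put $H_i=H_{\{1,\dots,i\}}$ and $A_i=A/H_i$. This gives the \emph{maximal chain}
\begin{equation}\label{max}
A=H_0>H_1>\cdots>H_n=0 .
\end{equation}
The \emph{standard module} $\Delta(i)=P(i)/P(i)H_i$ and the \emph{costandard module} $\nabla(i)$ are the projective cover and the injective hull of $S(i)$ in $\md A_i$.

\begin{definition}[see \cite{CPS,DR2,AHLU}]
The pair $(A,\leq)$ is \emph{standardly stratified} if $H_{i-1}/H_i\in\add\Delta(i)$ for all $i$. It is \emph{quasi-hereditary} if moreover $[\Delta(i):S(i)]=1$ for all $i$.
\end{definition}

The second condition says that $e_iA_ie_i$ is a division ring, so it is equivalent to $[\nabla(i):S(i)]=1$. The pair $(A,\leq)$ is quasi-hereditary precisely when \eqref{max} is a heredity chain, and then $\gl A<\infty$ \cite{CPS,DR}. Since heredity chains refine to maximal ones \cite{UY}, nothing is lost by using total orders only. The next lemma is well known.

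\begin{lemma}\label{std}
Let $(A,\leq)$ be standardly stratified.
\begin{itemize}
\item[(1)] $\pd\Delta<\infty$, and $\Ext_A^k(\Delta,\nabla)=0$ for all $k\geq1$.
\item[(2)] If $\gl A<\infty$, then $(A,\leq)$ is quasi-hereditary.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The module $\Omega\Delta(i)=P(i)H_i$ is filtered by modules $\Delta(l)$ with $l>i$. This gives $\pd\Delta<\infty$, and reduces the vanishing to $k=1$. The group $\Ext^1_A(\Delta(i),\nabla(j))$ may be computed over $A_{\max\{i,j\}}$, where either $\Delta(i)$ is projective or $\nabla(j)$ is injective.

(2) The classes of the $P(i)$ generate the Grothendieck group of $\md A$, hence so do the classes of the $\Delta(i)$. Thus the triangular matrix $([\Delta(i):S(j)])$ is invertible over $\mathbb{Z}$.
\end{proof}

A subcategory $\W$ of $\md A$ is \emph{resolving} if it contains $A$ and is closed under direct summands, extensions and kernels of epimorphisms.

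\begin{lemma}\label{res}
Let $\W$ be resolving and $0\to U\to V\to Z\to0$ exact with $V\in\W$. Then $U\in\W$ if and only if $\Omega Z\in\W$.
\end{lemma}

\begin{proof}
Pulling back along a projective cover $P\to Z$ gives an exact sequence $0\to\Omega Z\to U\oplus P\to V\to0$.
\end{proof}

\subsection{Right-strongly quasi-hereditary algebras}

\begin{definition}[Ringel \cite{R}, Tsukamoto \cite{T}]
A quasi-hereditary pair $(A,\leq)$ is \emph{right-strongly quasi-hereditary} if $\pd\Delta\leq1$. A chain of idempotent ideals $A=G_0>\cdots>G_l=0$ is a \emph{right-strongly heredity chain} of length $l$ if each $G_t$ is a projective right $A$-module and $G_{t-1}JG_{t-1}\subseteq G_t$ for $1\leq t\leq l$.
\end{definition}

By \cite[Proposition 3.7]{T}, $(A,\leq)$ is right-strongly quasi-hereditary if and only if \eqref{max} is a right-strongly heredity chain.

A subcategory of $\proj A$ is \emph{right rejective} if every projective module has a monic right approximation by it, and \emph{coreflective} if the inclusion has a right adjoint. For $\add eA$, these conditions mean that $AeA$ is projective over $A$, respectively that $Ae$ is projective over $eAe$ \cite[Theorem 3.2]{I2}. A \emph{total right rejective chain} is a chain of right rejective subcategories from $\proj A$ to $0$ with semisimple successive factor categories. Under $AeA\mapsto\add eA$, such chains correspond to right-strongly heredity chains \cite[Theorem 3.22]{T}.

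\section{Characterizations by triangular families}

\subsection{Triangular families}
In this subsection and the next, a total order $\leq$ on $I$ is fixed.

\begin{definition}
A module $M$ has \emph{highest weight} $i$ if $MH_i=0\neq MH_{i-1}$, that is, if $i=\max\supp M$. A family $(M(i))_{i\in I}$ is \emph{triangular} if $M(i)$ has highest weight $i$ for all $i$. It is \emph{unitriangular} if also $[M(i):S(i)]=1$ for all $i$.
\end{definition}

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] The following are equivalent.
\begin{itemize}
\item[(i)] $(A,\leq)$ is quasi-hereditary.
\item[(ii)] There are unitriangular families $M,N$ with $\Ext_A^k(M,N)=0$ for all $k\geq2$.
\item[(iii)] There is a unitriangular family $M$ with $\Ext_A^k(M,M)=0$ for all $k\geq2$.
\end{itemize}
\item[(2)] The following are equivalent.
\begin{itemize}
\item[(i)] $(A,\leq)$ is standardly stratified.
\item[(ii)] There are triangular families $M,N$ with $\Ext_A^k(M,N)=0$ for all $k\geq2$, such that $N$ is unitriangular or $\pd M<\infty$.
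\end{itemize}
\item[(3)] For any $M,N$ as in {\rm(1)(ii)} or {\rm(2)(ii)}, we have $\pd\Delta\leq\max\{1,\pd M\}$ and $\Ext_A^k(\Delta,N)=0$ for all $k\geq2$.
\end{itemize}
\end{theorem}

The proof rests on the next proposition. The functors $K\mapsto KH_i$ give the monic approximations in Iyama's rejective chains, and we show that they preserve a suitable resolving subcategory. For later use we only assume that modules are given for an initial segment of $I$.

\begin{proposition}\label{key}
Let $\W$ be a resolving subcategory of $\md A$ and $m\leq n$. For $1\leq i\leq m$, let $M(i)$ and $N(i)$ be modules of highest weight $i$ such that
\[
\Omega M(i)\in\W,\qquad \Ext_A^k(\W,N(i))=0\quad(k\geq1).
\]
Assume that $[N(i):S(i)]=1$ for all $i\leq m$, or that all modules in $\W$ have finite projective dimension. Then the following hold for $1\leq i\leq m$ and every $K\in\W$.
\begin{itemize}
\item[(a)] $KH_i\in\W$, and $\Ext_A^k(KH_i,Y)=0$ for all $k\geq0$ and $Y\in\md A_i$.
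\item[(b)] $KH_{i-1}/KH_i\in\add\Delta(i)$.
\item[(c)] $\Omega\Delta(i)\in\W$, and $[\Delta(i):S(i)]$ divides $[M(i):S(i)]$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (a) is trivial for $i=0$. We assume (a) for $i-1$ and prove (a), (b) and (c) for $i$.

(i) Let $K\in\W$ and $K'=KH_{i-1}$. We claim that
\begin{equation}\label{van}
\Ext_A^k(K',Y)=0\qquad(k\geq1,\ Y\in\md A_i).
\end{equation}
By the induction hypothesis, $K'\in\W$ and $\Ext_A^k(K',-)$ vanishes on $\md A_{i-1}$ for all $k\geq0$. So it suffices to treat $Y=S(i)$. Choose submodules $U\subset V\subseteq N(i)$ with $V/U\cong S(i)$ and $N(i)/V\in\md A_{i-1}$. For $k\geq1$ we have $\Ext_A^k(K',V)\cong\Ext_A^k(K',N(i))=0$. Hence the connecting map
\[
\Ext_A^k(K',S(i))\longrightarrow\Ext_A^{k+1}(K',U)
\]
is injective. If $[N(i):S(i)]=1$, then $U\in\md A_{i-1}$ and the target is zero. If $\pd K'<\infty$, then \eqref{van} holds for large $k$. Since $U\in\md A_i$, it then follows for all $k\geq1$ by descending induction.

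(ii) We prove (b). Let $Z=K'/KH_i$, which is an $A_i$-module. For $Y\in\md A_i$, the outer terms of the exact sequence
\[
\Hom_A(KH_i,Y)\to\Ext_A^1(Z,Y)\to\Ext_A^1(K',Y)
\]
vanish by \eqref{hom} and \eqref{van}. Thus $Z$ is a projective $A_i$-module. Moreover $\Hom_A(Z,S(j))=0$ for $j<i$ by \eqref{hom}. Therefore $Z\in\add\Delta(i)$.

(iii) We prove (c). Let $P\to M(i)$ be a projective cover with kernel $R\in\W$, and define $L$ by the exact sequence
\begin{equation}\label{L}
0\to RH_{i-1}\to PH_{i-1}\to L\to0 .
\end{equation}
The $A_{i-1}$-modules $P/PH_{i-1}$ and $R/RH_{i-1}$ have no composition factor $S(i)$. Hence
\[
[L:S(i)]=[P:S(i)]-[R:S(i)]=[M(i):S(i)]\neq0 .
\]
From $M(i)H_i=0$ we get $PH_i\subseteq R$. Multiplying by $H_i$ gives $PH_i=RH_i$. So there is an exact sequence
\[
0\to RH_{i-1}/RH_i\xrightarrow{\ f\ }PH_{i-1}/PH_i\to L\to0,
\]
whose first two terms lie in $\add\Delta(i)$ by (b). The map $f$ is injective on tops. Otherwise it would embed a direct summand $\Delta(i)$ into the radical of its target, which has smaller Loewy length than $\Delta(i)$. A map between projective $A_i$-modules which is injective on tops splits. Hence $L\cong\Delta(i)^a$ for some $a\geq1$, and $[M(i):S(i)]=a[\Delta(i):S(i)]$. The first two terms of \eqref{L} lie in $\W$, so $\Omega L\in\W$ by Lemma \ref{res}. This proves (c).

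(iv) We prove (a). Applying \eqref{van} to the first two terms of \eqref{L}, we obtain
\begin{equation}\label{van2}
\Ext_A^k(\Delta(i),Y)=0\qquad(k\geq2,\ Y\in\md A_i).
\end{equation}
For $K\in\W$, consider the exact sequence $0\to KH_i\to K'\to Z\to0$ from (ii). We have $\Omega Z\in\W$ by (b) and (c), so $KH_i\in\W$ by Lemma \ref{res}. For $k\geq1$ and $Y\in\md A_i$, the outer terms of the exact sequence
\[
\Ext_A^k(K',Y)\to\Ext_A^k(KH_i,Y)\to\Ext_A^{k+1}(Z,Y)
\]
vanish by \eqref{van} and \eqref{van2}. The case $k=0$ is \eqref{hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M,N$ be as in (2)(ii), and put $d=\max\{1,\pd M\}$, possibly infinite. The subcategory
\[
\W=\{X\in\md A\mid \pd X\leq d-1\text{ and }\Ext_A^k(X,N)=0\text{ for all }k\geq1\}
\]
is resolving and contains every $\Omega M(i)$. So Proposition \ref{key} applies with $m=n$. Part (b) for $K=A$ shows that $(A,\leq)$ is standardly stratified, and part (c) gives (3). If $M$ is unitriangular, then (c) also gives $[\Delta(i):S(i)]=1$. This proves (ii)$\Rightarrow$(i) in both (1) and (2).

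For (i)$\Rightarrow$(ii) in (2), take $M=\Delta$ and $N=\nabla$ and use Lemma \ref{std}(1). For (i)$\Rightarrow$(iii) in (1), take the indecomposable summands $T(i)$ of Ringel's characteristic tilting module \cite[Theorem 5]{R2}. They form a unitriangular family with $\Ext^k_A(T,T)=0$ for $k\geq1$. The implication (iii)$\Rightarrow$(ii) is trivial.
\end{proof}

In particular, for any $d\geq1$, the pair $(A,\leq)$ is quasi-hereditary with $\pd\Delta\leq d$ if and only if there are unitriangular families $M,N$ with $\pd M\leq d$ and $\Ext_A^k(M,N)=0$ for $2\leq k\leq d$.

\begin{remark}
The description of characteristic tilting modules in \cite{ACKT,T2} can also be read off from Proposition \ref{key}. Let $A$ be finite-dimensional over a field, and $T$ a triangular family with $\pd T<\infty$ and $\Ext_A^k(T,T)=0$ for $k\geq1$. Take $M=N=T$, and let $\W$ consist of the modules $X$ with $\pd X<\infty$ and $\Ext_A^k(X,T)=0$ for $k\geq1$. Then $T(i)\in\W$. By (a) and (b), $T(i)$ is filtered by standard modules, and $T(i)H_{i-1}$ is a nonzero module in $\W\cap\add\Delta(i)$. Thus $\Ext_A^1(\Delta,T)=0$. By \cite{AHLU}, the $\Delta$-filtered modules with this property form the additive closure of the characteristic tilting module. Since $T$ has indecomposable summands of all $n$ highest weights, this closure is $\add T$.
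\end{remark}

\begin{example}\label{sharp}
(1) Let $n\geq3$, and let $A$ be the radical square zero algebra of the quiver $1\to2\to\cdots\to n$ over a field. Order the vertices by $1<\cdots<n-2<n<n-1$. The family
\[
M(1)=S(1),\qquad M(j)=P(j-1)\quad(2\leq j\leq n-1),\qquad M(n)=S(n)
\]
is unitriangular. All its members except $S(1)$ are projective, and all except $S(n)$ are injective. So $\Ext_A^k(M,M)=0$ for every $k\geq1$ other than $k=n-1$. However, $Ae_{n-1}A\cong P(n-1)\oplus S(n-1)$ is not projective, so $(A,\leq)$ is not standardly stratified. Thus no degree $k\geq2$ can be omitted from Theorem \ref{main}.

(2) Let $A$ be the radical square zero algebra with an arrow $1\to2$ and a loop at $2$, and let $1<2$. The simple modules form a unitriangular family $M$, and the indecomposable injective modules form a triangular family $N$. But $Ae_2A\cong P(2)\oplus S(2)$ is not projective. So the last requirement in Theorem \ref{main}(2)(ii) cannot be dropped.
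\end{example}

\subsection{Right-strongly heredity chains}
We now specialize to the case where $N$ consists of the simple modules.

\begin{theorem}\label{strong}
The following are equivalent.
\begin{itemize}
\item[(i)] The chain \eqref{max} is a right-strongly heredity chain.
\item[(ii)] There is a unitriangular family $M$ with $\pd M\leq1$.
\item[(iii)] $\gl A<\infty$, and there is a triangular family $M$ with $\pd M\leq1$.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, then $M=\Delta$ satisfies (ii) and (iii). Conversely, let $M$ be triangular with $\pd M\leq1$, and put $N(i)=S(i)$. By Theorem \ref{main}(2) and (3), $(A,\leq)$ is standardly stratified and $\pd\Delta\leq1$. It is quasi-hereditary by Theorem \ref{main}(1) in case (ii), and by Lemma \ref{std}(2) in case (iii).
\end{proof}

Example \ref{sharp}(1) with $n=3$ shows that a unitriangular family with $\pd M\leq2$ does not even force $(A,\leq)$ to be quasi-hereditary. Here is the form of Theorem \ref{strong} for the arbitrary chains considered in \cite{T}.

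\begin{corollary}\label{chain}
Let $\emptyset=Y_0\subsetneq Y_1\subsetneq\cdots\subsetneq Y_l=I$ and $G_t=H_{Y_t}$. Then $G_0>\cdots>G_l$ is a right-strongly heredity chain if and only if the following hold for $1\leq t\leq l$:
\begin{itemize}
\item[(a)] $G_{t-1}JG_{t-1}\subseteq G_t$;
\item[(b)] for each $x\in Y_t\setminus Y_{t-1}$ there is a module $M$ with $\pd M\leq1$ and $x\in\supp M\subseteq Y_{t-1}\cup\{x\}$.
\end{itemize}
In this case $M$ can be chosen with $[M:S(x)]=1$.
\end{corollary}

\begin{proof}
Assume (a) and (b), and choose a total order having each $Y_t$ as an initial segment. The modules in (b) form a triangular family. Proposition \ref{key}(a), with $\W=\proj A$, $N(i)=S(i)$ and $K=A$, shows that each $G_t$ is projective.

Conversely, for a right-strongly heredity chain put $M=e_xA/e_xG_t$. Then $\pd M\leq1$. For $y\notin Y_{t-1}$ we have $e_xJe_y\subseteq G_{t-1}JG_{t-1}\subseteq G_t$, so $\supp MJ\subseteq Y_{t-1}$.
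\end{proof}

The next consequence extends \cite[Proposition 3.9(2)]{T}, where the idempotent has to come from the given chain.

\begin{corollary}
Let $(A,\leq)$ be right-strongly quasi-hereditary, and let $\add eA$ be any coreflective subcategory of $\proj A$. Then $eAe$ is right-strongly quasi-hereditary for the induced order.
\end{corollary}

\begin{proof}
We may assume $e=\sum_{i\in X}e_i$. The exact functor $(-)e$ preserves projective modules, since $Ae$ is projective over $eAe$. Hence $(\Delta(i)e)_{i\in X}$ is a unitriangular family of $eAe$-modules of projective dimension at most one.
\end{proof}

\subsection{The canonical chain}
From now on no order on $I$ is given.

\begin{definition}
Let $X\subseteq I$ and $x\in I\setminus X$. We call $x$ \emph{removable over $X$} if there is a module $M$ with
\[
\pd M\leq1,\qquad[M:S(x)]=1,\qquad\supp M\subseteq X\cup\{x\}.
\]
A sequence $(x_1,\dots,x_m)$ of distinct elements is \emph{admissible} if each $x_j$ is removable over $\{x_1,\dots,x_{j-1}\}$. A subset of $I$ is \emph{admissible} if it has an admissible enumeration.
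\end{definition}

By Theorem \ref{strong}, $A$ is right-strongly quasi-hereditary for the order $x_1<\cdots<x_n$ if and only if $(x_1,\dots,x_n)$ is admissible. The definition makes the following property evident.
\begin{equation}\label{mono}
\text{If $x$ is removable over $X$ and $X\subseteq X'\not\ni x$, then $x$ is removable over $X'$.}
\end{equation}
Over an admissible set, removability can be tested on a single right ideal.

\begin{lemma}\label{test}
Let $X$ be admissible. Then $H_X$ is projective, and an element $x\notin X$ is removable over $X$ if and only if $e_xJH_X$ is projective.
\end{lemma}

\begin{proof}
Label $I$ so that $(1,\dots,m)$ is an admissible enumeration of $X$. Proposition \ref{key}(a), with $\W=\proj A$ and $N(i)=S(i)$, shows that $H_X=H_m$ is projective.

If $e_xJH_X$ is projective, then the module $P(x)/e_xJH_X$ shows that $x$ is removable over $X$. Conversely, let $x$ be removable over $X$. We may assume $x=m+1$, and apply Proposition \ref{key} with $m+1$ in place of $m$. By (c), $\Omega\Delta(x)=e_xH_{m+1}$ is projective and $[\Delta(x):S(x)]=1$. The latter means that $\Delta(x)J$ is an $A_m$-module, so $e_xJH_m\subseteq e_xH_{m+1}$. On the other hand, $e_xH_{m+1}=e_xH_{m+1}H_m\subseteq e_xJH_m$. Hence $e_xJH_X=e_xH_{m+1}$ is projective.
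\end{proof}

Define $X_0=\emptyset$ and $X_{t+1}=X_t\cup\{x\notin X_t\mid e_xJH_{X_t}\text{ is projective}\}$. Note that $X_{n+1}=X_n$. We call $A=H_{X_0}\supseteq H_{X_1}\supseteq\cdots\supseteq H_{X_n}$ the \emph{canonical chain} of $A$.

\begin{theorem}\label{greedy}
\begin{itemize}
\item[(1)] The union of two admissible sets is admissible. Each $X_t$ is admissible, and $X_n$ is the largest admissible set.
\item[(2)] $A$ is right-strongly quasi-hereditary for some order if and only if $X_n=I$. In this case every admissible sequence is an initial segment of such an order.
\item[(3)] Suppose that $X_n=I$, and let $h$ be minimal with $X_h=I$. Then $\gl A\leq h\leq l$ for every right-strongly heredity chain of length $l$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Given two admissible sequences, append to the first one those terms of the second which it does not contain, keeping their order. The result is admissible by \eqref{mono}.

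If $X_t$ is admissible, then by Lemma \ref{test} the set $X_{t+1}\setminus X_t$ consists exactly of the elements removable over $X_t$. By \eqref{mono} they can be appended in any order, so $X_{t+1}$ is admissible. In particular no element is removable over $X_n$. If an admissible sequence had a term outside $X_n$, the first such term would be removable over $X_n$ by \eqref{mono}. So $X_n$ contains every admissible set.

(2) This follows from Theorem \ref{strong} and the proof of (1).

(3) For $x\in X_{t+1}\setminus X_t$, the module $P(x)/e_xJH_{X_t}$ has projective dimension at most one, its top is $S(x)$, and its radical has support in $X_t$. Induction on $t$ gives $\pd S(x)\leq t+1$. Thus $\gl A\leq h$.

Let $H_{Y_0}>\cdots>H_{Y_l}$ be a right-strongly heredity chain. By Corollary \ref{chain}, every element of $Y_t\setminus Y_{t-1}$ is removable over $Y_{t-1}$. By \eqref{mono} and induction, $Y_t\subseteq X_t$ for all $t$. Hence $h\leq l$.
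\end{proof}

For example, $h=1$ exactly when $A$ is hereditary, whereas only semisimple algebras have a heredity chain of length one.

\begin{remark}
Part (1) says that the admissible sets form an antimatroid. For an Auslander algebra, they are the complements of the quotient-closed subcategories of the underlying module category, by Theorem \ref{two}(2) below and \cite[Proposition 3.13]{T}. In that case the antimatroid is known: see \cite{ORT} for Dynkin quivers and \cite{En} in general.
\end{remark}

\section{Algebras of small global dimension}

\subsection{Global dimension at most two}
A module is \emph{local} if it has simple top, and \emph{sincere} if its support is $I$.

\begin{theorem}\label{two}
\begin{itemize}
\item[(1)] If $A$ has a sincere module all of whose local submodules have projective dimension at most one, then $A$ is right-strongly quasi-hereditary.
\item[(2)] Let $\gl A\leq2$. Then $X$ is admissible if and only if $H_X$ is projective. Moreover, every chain of idempotent ideals which are projective as right modules refines to a right-strongly heredity chain.
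\end{itemize}
\end{theorem}

If $\gl A\leq2$, then (1) applies to the module $A$, and we recover \cite[Theorem 4.1]{T}. The hypothesis of (1) does not bound the global dimension. For instance, it holds for all incidence algebras of finite posets, whose local right ideals are projective.

\begin{proof}
Let $M$ be a module whose local submodules have projective dimension at most one, and let $X\subsetneq\supp M$. Choose a submodule $U\subseteq M$ which is minimal subject to $\supp U\not\subseteq X$. The sum of the proper submodules of $U$ has support in $X$, so it is a proper submodule. Hence $U$ is local, $\supp UJ\subseteq X$, and the top of $U$ is $S(x)$ for some $x\in\supp M\setminus X$. Thus $x$ is removable over $X$. Consequently, every admissible sequence in $\supp M$ extends to an admissible enumeration of $\supp M$. With Theorem \ref{strong}, this proves (1).

For (2), suppose that $H_X$ is projective. Then $M=A/H_X$ has support $X$ and $\pd M\leq1$. For a submodule $U\subseteq M$, the exact sequence
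\[
0=\Ext_A^2(M,-)\to\Ext_A^2(U,-)\to\Ext_A^3(M/U,-)=0
\]
gives $\pd U\leq1$. So every admissible sequence in $X$ extends to an admissible enumeration of $X$. In particular $X$ is admissible, and the converse is Lemma \ref{test}. Applying this to the members of a given chain in turn, and finally to $X=I$, we obtain an admissible enumeration of $I$. Its maximal chain is the required refinement.
\end{proof}

\subsection{Global dimension three}
For the complexity statements, $\kk$ is a fixed finite field or $\mathbb{Q}$. An algebra is given by the multiplication table of a $\kk$-basis consisting of the idempotents $e_i$ and a basis of $J$.

\begin{theorem}\label{np}
\begin{itemize}
\item[(1)] One can decide in polynomial time whether an algebra is right-strongly quasi-hereditary, and find a suitable order if it is.
\item[(2)] Deciding whether an algebra is quasi-hereditary is NP-complete. It remains so for quadratic algebras of global dimension at most three.
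\end{itemize}
\end{theorem}

We reduce from the NP-complete problem \textsc{Set Splitting} \cite[Problem SP4]{GJ}. An instance is a list $\mathcal{C}=(C_1,\dots,C_r)$ of nonempty subsets of $\{1,\dots,m\}$. The question is whether some $T\subseteq\{1,\dots,m\}$ \emph{splits} $\mathcal{C}$, meaning that $C_j\cap T\neq\emptyset$ and $C_j\setminus T\neq\emptyset$ for all $j$.

Let $Q$ be the quiver with vertices $z$, $t$, $u$, $p_i$, $q_i$ $(1\leq i\leq m)$ and $c_j$, $d_j$ $(1\leq j\leq r)$. Put $V=\{t,u,c_1,\dots,c_r,d_1,\dots,d_r\}$. The arrows are
\begin{align*}
&z\to v,\quad v\to z&&(v\in V),\\
&p_i\to z,\quad z\to q_i,\quad p_i\to t,\quad u\to q_i&&(1\leq i\leq m),\\
&c_j\to p_i,\quad q_i\to d_j&&(i\in C_j).
\end{align*}
There are no multiple arrows, so we write a path as the word of its vertices. Let $A(\mathcal{C})$ be the quotient of $\kk Q$ by the relations
\begin{align*}
&\text{(R1)}\quad zvz&&(v\in V),\\
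&\text{(R2)}\quad p_izq_i&&(1\leq i\leq m),\\
&\text{(R3)}\quad zc_jp_i,\qquad q_id_jz&&(i\in C_j),\\
&\text{(R4)}\quad \textstyle\sum_{i\in C_j}c_jp_it,\qquad\sum_{i\in C_j}uq_id_j&&(1\leq j\leq r).
\end{align*}

\begin{proposition}\label{red}
Over any field, the algebra $A=A(\mathcal{C})$ is finite-dimensional with $J^7=0$ and $\gl A\leq3$. It is quasi-hereditary if and only if some set splits $\mathcal{C}$.
\end{proposition}

\begin{proof}
(i) \emph{Dimension.} Paths avoiding $z$ have at most three vertices. The paths of positive length from $z$ to $z$ which do not meet $z$ in between are
\[
zvz,\qquad zc_jp_iz,\qquad zc_jp_itz,\qquad zq_id_jz,\qquad zuq_id_jz .
\]
All of them vanish by (R1) and (R3). So a nonzero path meets $z$ at most once and has at most seven vertices. Thus $J^7=0$.

(ii) \emph{A basis.} Fix any total order on the vertices. Compare paths first by length and then lexicographically, a smaller vertex giving a larger word. The \emph{tip} of a relation is its largest term. For (R4), this is the term with the least middle vertex. The only paths of length three whose two subpaths of length two are both tips have the form
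\begin{equation}\label{over}
zc_jp_it\qquad\text{or}\qquad uq_id_jz .
\end{equation}
These overlaps are resolvable, because by (R3) every term of $z\sum_ic_jp_it$ and of $\sum_iuq_id_j\,z$ reduces to zero. By the diamond lemma \cite{B}, the relations form a Gr\"obner basis. So the \emph{normal} paths, those containing no tip, form a basis of $A$.

(iii) \emph{Global dimension.} For a Gr\"obner basis with tips of length two, Anick and Green \cite{AG} construct a projective resolution of $A/J$. Its $k$th term, for $k\geq2$, is a sum of projective modules indexed by the paths of length $k$ all of whose subpaths of length two are tips. No tip begins with $p_it$ or $d_jz$. So by \eqref{over} there is no such path of length four, and $\gl A\leq3$.

(iv) \emph{A quasi-hereditary order gives a splitting.} Let $(A,\leq)$ be quasi-hereditary. Each relation has the form $\sum_{w\in W}awb$ with $W\neq\emptyset$ and $a,b\notin W$. We claim that
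\begin{equation}\label{constraint}
\min W<\max\{a,b\}.
\end{equation}
Suppose not, and let $H$ be the ideal generated by the vertices larger than $\max\{a,b\}$. Then $P(a)H$ is filtered by modules $\Delta(l)$ with $l>b$. Since $\Delta(l)$ is projective over $A_l$, we get $\Ext_A^1(P(a)H,S(b))=0$.

On the other hand, the arrows $aw$ with $w\in W$ lie in $P(a)H$, and they are linearly independent modulo $P(a)HJ\subseteq J^2$. So there is a projective cover $\pi\colon P\to P(a)H$ such that $P$ has the direct summand $\bigoplus_{w\in W}P(w)$, on which $\pi$ is given by these arrows. The element $(wb)_{w\in W}\in Pe_b$ lies in $\ker\pi$. It does not lie in $PJ^2$, which contains $(\ker\pi)J$. Hence $S(b)$ occurs in the top of $\ker\pi$, so $\Ext_A^1(P(a)H,S(b))\neq0$. This contradiction proves \eqref{constraint}.

Now (R1) gives $v<z$ for all $v\in V$, and (R2) gives $z<\max\{p_i,q_i\}$ for all $i$. By (R4), each $C_j$ contains an element $i$ with $p_i<z$ and an element $i'$ with $q_{i'}<z$. Then $p_{i'}>z$. Therefore $T=\{i\mid p_i<z\}$ splits $\mathcal{C}$.

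(v) \emph{A splitting gives a quasi-hereditary order.} Let $T$ split $\mathcal{C}$. Choose a total order with
\[
\{p_i\mid i\in T\}\cup\{q_i\mid i\notin T\}\ <\ V\ <\ z\ <\ \text{all other vertices},
\]
and use it in (ii). In every tip, the middle vertex is smaller than one of the end vertices. This is clear for (R1)--(R3). For (R4) it holds because the least middle vertex lies in the lowest group.

We conclude by the method of Green and Schroll \cite{GS}. Fix a vertex $v$, and let $H_{\geq v}$ and $H_{>v}$ be the ideals generated by the vertices $\geq v$ and $>v$. Reducing a tip either kills a path or replaces one of its vertices by larger ones. Hence the normal paths with largest vertex $v$ form a basis of $H_{\geq v}/H_{>v}$.

If $\alpha$ and $\beta$ are such paths, with $\alpha$ ending and $\beta$ starting at $v$, then their concatenation is normal. Indeed, no tip has its largest vertex in the middle. It follows that a normal path with largest vertex $v$ meets $v$ only once. Otherwise it would contain a cycle all of whose powers are normal, contradicting (i). Thus the paths $\beta$ form a basis of $\Delta(v)$, and $[\Delta(v):S(v)]=1$. Moreover $H_{\geq v}/H_{>v}$ is a direct sum of copies of $\Delta(v)$ indexed by the paths $\alpha$. So $(A,\leq)$ is quasi-hereditary.
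\end{proof}

\begin{proof}[Proof of Theorem \ref{np}]
Spanning sets of $H_X$ and $e_xJH_X$ can be read off from the multiplication table. A module $K$ is projective if and only if
\[
\dim K=\sum_i[K/KJ:S(i)]\dim P(i).
\]
This can be checked by linear algebra in polynomial time, over $A$ or over any $A/H_X$.

(1) The sets $X_t$ are found with at most $n^2$ such tests. Theorem \ref{greedy} then decides the question, and any order with the $X_t$ as initial segments is suitable.

(2) Given a total order, the same tests decide whether \eqref{max} is a heredity chain. So the problem lies in NP. Since $J^7=0$ in $A(\mathcal{C})$, its normal paths and their products can be listed in time polynomial in $m+r$. Proposition \ref{red} is therefore a polynomial reduction from \textsc{Set Splitting}.
\end{proof}

\end{document}
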